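# The shear modulus near the vulcanization transition: proof of the cubic law down to the Ginzburg window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomly crosslinked matter becomes rigid at a critical crosslink density, and replica mean-field theory predicts that the shear modulus grows as the cube of the excess density. Below six dimensions this can hold only outside a critical window, whose width de Gennes estimated by a Ginzburg argument. We consider a phantom network of Gaussian chains in two and three dimensions, in the thermodynamic limit. Without replicas or any ansatz, we prove that the modulus equals its mean-field value, amplitude included, up to a relative error bounded by a negative power of the Ginzburg parameter. The bound is uniform in the distance from the transition, so it covers the whole region outside the window.

## I. Introduction

A liquid into which enough permanent random links are introduced turns into an amorphous solid. Castillo and Goldbart [1] computed the response of this solid to shear at a stationary point of a replica field theory, and found a modulus proportional to the cube of the excess crosslink density. Ulrich, Mao, Goldbart and Zippelius [2,3] extended the calculation to all crosslink densities, for particles joined by Gaussian springs. With $P$ the particle density and $c=1+\epsilon$ the mean number of links at a particle, they found

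$$G_{\rm mf}=k_BT\,P\beta,\qquad \beta=c\theta-\theta-\tfrac12c\theta^2=\tfrac23\epsilon^3+O(\epsilon^4),\tag{1.1}$$

where $\theta>0$ solves $\theta=1-e^{-c\theta}$. This $\beta$ is the cycle rank per particle of Flory's theory [4]. Neither calculation controls the fluctuations about the stationary point.

Those fluctuations matter in the physical dimensions. De Gennes [5] argued, and Peng and Goldbart [6] found at one-loop order, that they are small only when

$$\Lambda=P\,\epsilon^{\,3-d/2}\tag{1.2}$$

is large, with $P$ measured per chain volume. Closer to the transition different exponents are expected [7].

Rigorous results concern the related resistor problem. Gu, Hutchcroft and Li [8] proved that the conductivity of bond percolation lies between two constant multiples of $(p-p_c)^3$ for $d\ge11$, and conditionally for $d\ge9$. For range-$R$ percolation in $d=2,3$, where $P\sim R^d$, Frei and Perkins [9] and Hong [10] showed that the threshold lies at $\Lambda$ of order one. Qiu [11] found the order of the gel fraction at large fixed $\Lambda$. To our knowledge, neither the cubic law nor its amplitude has been proved near this window in $d=2$ or $3$.

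Our main conclusion is that, for the phantom network in $d=2,3$,

$$G=G_{\rm mf}\,\bigl[1+O(\Lambda^{-\gamma})\bigr],\qquad\gamma>0,$$

uniformly in $0<\epsilon\le\frac12$. The uniformity is the difficult part. The parameter $\Lambda$ may be a large constant while $\epsilon\to0$. The network is then not locally a tree on the scale of a strand, and no error term may contain even a factor $\log(1/\epsilon)$.

Section II defines the model and compares the relevant part of the network with a random tree. Section III states the theorem and proves matching upper and lower bounds. Section IV discusses its scope. Three appendices contain the proofs of the lemmas.

## II. Model

### A. The system and its quenched disorder

We use the randomly linked particle model of Refs. [2,3,12]. The unit of length is the r.m.s. extension of a link along one axis. Let $g_j$ be the centered Gaussian density in $\mathbb R^d$ with covariance $jI$, and let $g=g_1$.

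At the instant of linking, the particles form a Poisson process of density $P$ in a periodic cube of side $L$. A particle $x$ and each periodic image $y$ of another particle receive an independent Poisson number of links, with mean $(c/P)g(x-y)$. The joint weight of positions and links is proportional to

$$\prod_{\rm links}(c/P)g\;\times\;\exp\Bigl[-(c/P)\sum_{\rm pairs}g\Bigr].$$

This is the Deam–Edwards distribution [13] for particles with the soft repulsion $(c/P)g$. After linking, each link is a unit harmonic spring and there is no other interaction. This is what *phantom* means.

We regard the network as a periodic graph in $\mathbb R^d$ and take sums over one period. A particle is identified with its position at linking. For an oriented link $e=(x,y)$ put $\nabla f(e)=f(y)-f(x)$ and $\omega_e=y^1-x^1$. All paths are self-avoiding. Estimates involving paths of bounded length are made in $\mathbb R^d$. They hold in the periodic cube up to terms that vanish as $L\to\infty$, which we omit.

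### B. Tools and scales

We use the following standard facts [14–16].

* *Mecke formula.* The mean of a sum over copies of a graph is an integral over their positions, with weight $P$ per particle and $(c/P)g$ per link. The summand is evaluated in an independent network to which the copy has been added.
* *BK inequality.* The probability that two increasing connection events are realized by disjoint paths is at most the product of their probabilities.
* *Domination.* The generations of a breadth-first search from several roots are dominated by those of independent Poisson($c$) branching processes.
* *Foster's theorem.* In a finite network of unit resistors, the effective resistances across the links sum to the number of vertices minus the number of components.
* *Mass transport.* On the Poisson tree, the mean mass sent by a vertex under a covariant rule equals the mean mass received. Seen from a link, the tree consists of two independent copies.

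Let $m=\lceil1/\epsilon\rceil$ and $\xi=\lceil\epsilon^{-1/2}\rceil$. With a small absolute constant $c_0\le 1$ from Appendix A, set

$$\delta=\Lambda^{-\alpha},\quad A=\delta^{-\alpha'},\quad\eta=A^{-c_0/2},\quad H=\eta^{-1/4},\quad D=\lceil\log^2\Lambda\rceil,$$

$$N=\lceil C_1\epsilon^{-1}\log(1/\delta)\rceil,\qquad k=\epsilon^{-1}\log A+O(m),\qquad n=C_2k .$$

First $C_1$ and $C_2$ are taken to be large integers. Then $\alpha$ is taken so small that $c^{6N}\le\Lambda^{1/2}$. Then $\alpha'$ is taken small, and finally $\Lambda$ large.

The symbol $\lesssim$ hides constants independent of $P,\epsilon,L$. The symbol $o_*$ denotes a *negligible* quantity, meaning $O(\delta^b)$ with $b>0$ independent of $\alpha'$. We choose $\alpha'$ so that $50n\le N$ and so that the finitely many factors $A^C$ met below leave such quantities negligible. Powers of $\log\Lambda$, such as $\epsilon N$ and $D$, are harmless as well. A bound $O(A^{-p})$ or $O(H^{-p})$ that holds for every $p$ is negligible.

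We give the particles two independent auxiliary marks. A particle is a *terminal* with probability $\epsilon^2$ and an *anchor* with probability $\delta\epsilon^2$.

### C. The tree

By the *tree* we mean the branching random walk with Poisson($c$) offspring, independent steps of law $g$, and the same marks. It is infinite with probability $\theta\asymp\epsilon$. A vertex is *immortal* if it has infinitely many descendants.

In an infinite tree, let $r_j$ be the resistance from the root to generation $j$ of the subtree of immortal vertices. Let $h_j$ be the corresponding unit current, and $s_j$ the sum of its squares in generation $j$. For two independent infinite trees put $\kappa_j=(1+r_j+r_j')^{-1}$.

**Lemma 1.**

(a) The size $Z_j$ of generation $j$ obeys $\mathbb EZ_j^p\lesssim c^{pj}\epsilon^{1-p}$ for each integer $p\ge1$. The number of terminals within $j$ generations has $p$th moment $\lesssim\epsilon c^{pj}$. Given survival, the number of immortal vertices in generation $j$ has $p$th moment $\lesssim c^{pj}$.

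(b) Let marks have probability $\lambda\le2\epsilon^2$. The tree is finite and contains a mark with probability $\lesssim\lambda/\epsilon$. For $j\ge m$, it reaches generation $j$ without a mark with probability $\lesssim(\epsilon^3/\lambda)e^{-c_0\epsilon j}$. It is finite and reaches generation $j$ with probability $\lesssim\epsilon e^{-c_0\epsilon j}$.

(c) One can choose $k$ so that $\mathbb Es_k\lesssim\eta^2$ and $\mathbb E(r_\infty-r_k)\lesssim\eta^2/\epsilon$.

(d) We have $\frac c2\theta^2\,\mathbb E\kappa_\infty=\beta$ and $\mathbb P(\kappa_k>t\epsilon)\lesssim t^{-2}$. If $X\ge0$ and $\mathbb EX\lesssim\eta/\epsilon$, then $\mathbb E[\kappa_k-(\kappa_k^{-1}+X)^{-1}]\lesssim\epsilon\eta^{1/4}$.

The proof is in Appendix A.

Immortality is not a local property, so we need a substitute. A link traversed from $v$ to $w$ is *live* if a path of at most $N$ links leads from $w$ to an anchor without visiting $v$.

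Call the tree *typical* if it has no anchor in its first $10n$ generations, no mortal vertex of generation $10n$ has an anchor below it, and every immortal one has an anchor within $N/2$ further generations. By (b), it is atypical with probability $\lesssim c^{10n}\delta\epsilon=o_*\epsilon$. Within the first $10n$ generations of a typical tree, a link is live exactly when it leads to infinity. A vertex there is within $N$ links of an anchor exactly when the tree is infinite.

### D. Comparing the network with the tree

Below, "marked" means either "anchor" or "anchor or terminal"; both choices are allowed. The *skeleton* of a particle $x$ is the union of all paths of at most $2N$ links from $x$ to other marked particles, with their positions and marks. The particle is *active* if its skeleton is nontrivial or it starts a path of $N$ links.

An *ear* of a subgraph is a path of at most $2N$ links that joins two of its vertices and is otherwise disjoint from it. One or two roots are *exact* if their skeletons are disjoint nontrivial trees, their union has no ear, and no path of $N$ links leaves it from a vertex within $10n$ links of a root.

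At an exact root, the skeleton determines which links within $10n$ steps are live. Also, every infinite path from that root follows the skeleton for at least $10n$ links.

**Lemma 2.** Insert $\nu=1$ or $2$ unmarked roots at arbitrary positions. The probability that all are active but they are not exact is $o_*\epsilon^\nu$. If $|F|\le1$ is a function of the skeletons that vanishes when one is trivial, then $\mathbb E[F;\text{exact}]$ differs by $o_*\epsilon^\nu$ from its value for $\nu$ independent trees.

**Corollary 3.** Let $Y=\sum_xF(x)$, summed either over the particles of a unit cube, with $\mathcal N=P\epsilon$, or over the terminals of a cube of side at least $\xi$, with $\mathcal N=P\epsilon^3\times$ volume. Suppose that $|F|\le1$ and that $F$ vanishes at inactive particles. Suppose also that $F$ equals a fixed function of the skeleton, except at a set of particles of mean size $o_*\mathcal N$. Then $\mathbb E(Y-\bar Y)^2=o_*\mathcal N^2$, where $\bar Y$ is the mean computed with trees.

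Both are proved in Appendix B. We also note that the mean number of paths in a skeleton that stray farther than $D\xi/8$ from the root is

$$\lesssim\epsilon^2Nc^{2N}e^{-D^2\xi^2/CN}=o_*\epsilon.\tag{2.1}$$

## III. Response to shear strain

### A. Free energy of the deformed network

Deform the periodic cell by a matrix $S$ with $\det S=1$. For $i=1,\dots,d$, let $u^i$ minimize $\sum_e(\nabla u)^2$ among functions for which $u(x)-x^i$ is periodic. Additive constants on the clusters are fixed without reference to the marks.

The spring energy is least at the positions $S(u^1,\dots,u^d)$. The fluctuations about them are Gaussian, isotropic and independent of $S$. The free energy therefore changes by

$$\tfrac12k_BT\sum_{ij}(S^{\sf T}S-I)_{ij}\sum_e\nabla u^i\,\nabla u^j.$$

This reduction to a resistor network is classical [5,17]. Write $u=u^1$ and $\mathcal E=\sum_e(\nabla u)^2$. By cubic symmetry, the mean change per unit volume is

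$$\Delta f=\tfrac12G_L\,{\rm tr}(S^{\sf T}S-I),\qquad G_L=k_BT\,P\sigma_L,\qquad\sigma_L=\frac{\mathbb E\,\mathcal E}{PL^d}.\tag{3.1}$$

**Theorem.** Let $d=2$ or $3$. There are constants $\gamma>0$, $C$ and $\Lambda_0$ such that, whenever $0<\epsilon\le\frac12$ and $\Lambda\ge\Lambda_0$,

$$\limsup_{L\to\infty}\,\bigl|\sigma_L/\beta-1\bigr|\le C\Lambda^{-\gamma}.$$

We prove this with error $C\eta^{1/4}$, which is a negative power of $\Lambda$.

### B. A trial displacement: the upper bound

In this subsection only anchors are marked.

*On the tree.* A *backbone* link is one that leads to infinity in both directions. For such a link $e$, let $\psi_e$ minimize $\|1_e-\nabla\psi\|^2$ among functions on the backbone that vanish from generation $k$ onward on both sides of $e$. Then $y_e=1_e-\nabla\psi_e$ is $\kappa_k$ times the unit current through $e$. Hence $\|y_e\|^2=\kappa_k$, $|y_e|\le\kappa_k$ and $|\psi_e|\le1$.

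If $\kappa_k>\epsilon/\eta$, we instead let $\psi_e$ go linearly from $\pm\frac12$ to $0$ over $m$ generations. This case has probability $\lesssim\eta^2$, and the resulting $\|y_e\|^2$ has r.m.s. value $\lesssim\epsilon$ by Lemma 1(a). In both cases $|y_e|\le\epsilon/\eta$.

Put

$$\varphi=-\sum_e\omega_e\psi_e,\qquad w=x^1+\varphi,\qquad\text{so that}\qquad\nabla w=\sum_e\omega_ey_e .$$

Given the shape of the tree, the $\omega_e$ are independent standard Gaussians. Mass transport and Lemma 1(c,d) give, for averages over a backbone link,

$$\tfrac c2\theta^2\,\mathbb E(\nabla w)^2=\tfrac c2\theta^2\,\mathbb E\|y_e\|^2\le\beta(1+C\eta^{1/4}).\tag{3.2}$$

*In the network.* Define $\varphi(x)$ by the same formula, with doubly live links in place of backbone links. Set $\varphi(x)=0$ if these do not form a tree near $x$ on which the formula makes sense. Let $\hat w$ be $x^1$ plus $\varphi$ truncated at $\pm A^2\xi$. Define

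$$\rho_e=\min(|\nabla w(e)|,A^2\epsilon^{1/2}),\qquad\Delta_e=\frac1m\max_\Gamma\Bigl[\hat w(\Gamma_m)-\hat w(\Gamma_0)-\sum_{f\in\Gamma}\rho_f\Bigr]_+ .$$

The maximum is over paths $\Gamma$ of $m$ links that begin with $e$, in either orientation, and extend to a doubly infinite path.

The current $\nabla u$ is divergence-free, so it is a positive combination of cycles of the periodic cell that follow its direction. Since $u$ increases along each cycle, each lifts to a doubly infinite path. Averaging over windows of $m$ links shows that the sum of $\nabla\hat w$ around such a cycle is at most the sum of $\rho_e+\Delta_e$. As $\hat w-u$ is periodic,

$$\mathcal E=\sum_e\nabla u\,\nabla\hat w\le\sum_e|\nabla u|(\rho_e+\Delta_e),\qquad\text{hence}\qquad\mathcal E\le{\sum_e}'(\rho_e+\Delta_e)^2.\tag{3.3}$$

The prime restricts the sum to links on doubly infinite paths.

On the tree, $\Delta_e$ is nonzero only through the two truncations. Let $Z$ be the number of backbone links within $k+m+1$ steps of $e$. Its $L^p$ norms are $\lesssim A/\epsilon$. Given the shape, the values of $\varphi$ and $\nabla w$ within $m$ steps of $e$ are Gaussian, with variances at most $Z$ and $(\epsilon/\eta)^2Z$. Sum the mean excesses over the truncation levels, taking the links within $m$ steps and the possible endpoints of $\Gamma$. Lemma 1(a) then gives $\mathbb E\Delta_e\lesssim A^{-p}\epsilon^{1/2}$ for every $p$.

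Now apply Lemma 2 to the two ends of $e$, in the network without $e$. Both ends are active if $e$ occurs in (3.3). Apart from an event of probability $o_*\epsilon^2$, they are then exact and $\Delta_e\le\eta\epsilon^{1/2}$. Such links contribute at most $\beta(1+C\eta^{1/4})$ per particle, by (3.2) and Lemma 2.

On the exceptional event, $\rho_e+\Delta_e\lesssim A^2\epsilon^{1/2}+Y_e/m$, where $Y_e$ is the largest displacement along an admissible $\Gamma$. Sum over $\Gamma$ with the Mecke formula, and apply BK to the two long arms at its ends. The fourth moment of $Y_e$, restricted to links in (3.3), is then $\lesssim c^mm^2\epsilon^2$. By the Schwarz inequality the exceptional contribution is $o_*\epsilon^3$. Thus

$$\limsup_L\sigma_L\le\beta(1+C\eta^{1/4}).\tag{3.4}$$

### C. Rigidity on the scale of the correlation length

A lower bound requires a current that crosses the sample, which local information alone cannot supply. The following lemma provides the missing input.

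Divide the sample into *cells* $B$ of side $\xi$, dilating the grid by a factor tending to $1$ if $\xi$ does not divide $L$. Let $W(B)$ be the concentric cube of side $D\xi$. A particle of $B$ is *anchored* if a path of at most $N$ links inside $W(B)$ joins it to another particle that is an anchor.

**Lemma 4.** There are *good* cells, *held* particles and levels $M_B$, none of which depends on the terminal marks, with the following properties. The difference between $M_B$ and the first coordinate of $B$ is periodic.

(i) A cell is bad (not good) with probability $o_*$. Sets of cells more than $2D$ cells apart are good or bad independently.

(ii) Held particles are anchored, and all cells within $D$ cells of a held particle are good. The mean number of anchored particles in a cell that are not held is $o_*P\epsilon\xi^d$.

(iii) With $B(x)$ the cell of $x$ and $\sim$ denoting adjacency,

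$$\mathbb E\Bigl[\epsilon^2\sum_{x\ \rm held}\bigl(u(x)-M_{B(x)}\bigr)^2+\Lambda\sum_{B\ \rm good}\ \sum_{B'\sim B}(M_B-M_{B'})^2\Bigr]\lesssim\frac{H^2}{\epsilon}\,\mathbb E\,\mathcal E .$$

The proof is in Appendix C.

### D. A trial current

Both anchors and terminals are now marked.

*On the tree.* From each end of a backbone link $e$, send the unit current $h_k$ to generation $k$. From each vertex reached, continue to its nearest terminal descendants, sharing the current equally. Let $E,E'$ be the energies of these two unit flows. Join them through $e$, reversing one, and multiply the result by

$$\tilde\kappa_e=\Bigl[1+E+E'+\frac{\eta+(s_k+s_k')/\eta}{\epsilon}\Bigr]^{-1}.$$

Call this flow $i_e$. If it would extend beyond generation $n$, or if $e$ is not a backbone link, set $i_e=0$ and $\tilde\kappa_e=0$. By construction,

$$i_e(e)=\tilde\kappa_e\le\epsilon/\eta,\qquad\|i_e\|^2\le\tilde\kappa_e,\qquad\|{\rm div}\,i_e\|^2\le\eta\epsilon\,\tilde\kappa_e .$$

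By Lemma 1(b), the last legs have mean length $\lesssim1/\epsilon$, independently of $h_k$. For large $C_2$, the cutoff at generation $n$ acts with probability $\lesssim\eta$. Lemma 1(c,d) and Hölder's inequality therefore give, averaging over all links,

$$\tilde\beta:=\tfrac c2\,\mathbb E\tilde\kappa_e=\beta\,[1+O(\eta^{1/4})].\tag{3.5}$$

The flow $J=\sum_e\omega_ei_e$ is a sum, over pairs of terminals, of currents $j_{ab}=-j_{ba}$ along the paths from $a$ to $b$. Explicitly, $j_{ab}$ sums $\omega_e\tilde\kappa_e$ over the links $e$ of that path, each term multiplied by the fractions of the two unit flows of $e$ that end at $a$ and $b$. These paths have at most $2n+1$ links. Given the shape and the marks, $j_{ab}$ is Gaussian with variance $\lesssim A^2\epsilon$.

Assign to a terminal $a$ a charge, a flux and a share of the energy:

$$q_a=\sum_bj_{ab},\qquad\mathbf f_a=\tfrac12\sum_bj_{ab}(b-a),\qquad t_a=\tfrac12\sum_bj_{ab}\sum_{e\in[a,b]}J(e).$$

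Mass transport and the independence of the $\omega_e$ give

$$\epsilon^2\,\mathbb Eq_a^2\le\eta\epsilon\tilde\beta,\qquad\epsilon^2\,\mathbb E\mathbf f_a=\tilde\beta\,\mathbf e_1,\qquad\epsilon^2\,\mathbb Et_a\le\tilde\beta.\tag{3.6}$$

By Lemma 1(a), the variables $\epsilon^{-1/2}q_a$, $\mathbf f_a$ and $t_a$ have $p$th moments $\lesssim\epsilon A^{Cp}$.

*In the network.* Use the same formula for $j_{ab}$, with live links in place of links leading to infinity, and set $i_e=0$ if the construction fails. Call the skeleton of a terminal $a$ *regular* if:

* it lies within distance $D\xi/8$ of $a$;
* it has at most $A^C$ terminals within $10n$ links of $a$;
* each terminal within $5n$ links of $a$, including $a$, is within $N$ links of another particle that is an anchor;
* the currents between those terminals are at most $A^2\epsilon^{1/2}$.

On the tree, regularity coincides with survival up to probability $o_*\epsilon$, for a suitable $C$. This follows from typicality, (2.1) and the moment bounds. Restricting the means in (3.6) to regular skeletons therefore changes them negligibly.

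Call a terminal *usable* if it is held and exact and has a regular skeleton. From now on $J$ retains only the currents $j_{ab}$ between usable terminals, and $q_a$, $t_a$ refer to this $J$. Then $|q_a|\le A^C\epsilon^{1/2}$ and $|t_a|\le A^C$ always, with a larger $C$. These quantities equal their skeleton values when all terminals within $5n$ links of $a$ are usable.

By Lemmas 2 and 4(ii), a cell contains on average $o_*\Lambda$ anchored terminals that are not usable. An unusable terminal within $5n$ links of a usable one is anchored, and it is that close to at most $A^C$ usable ones. So only $o_*\Lambda$ terminals per cell depart from their skeleton values. Lemma 2 and (3.6) give

$$\mathbb E\|J\|^2\le(1+o_*)\tilde\beta PL^d,\qquad\mathbb E\sum_aq_a^2\lesssim\eta\epsilon\tilde\beta PL^d.\tag{3.7}$$

Next we coarse-grain $J$. For each ordered pair $(a,b)$, send $j_{ab}/2$ from $B(a)$ to $B(b)$ along a shortest path of the cell lattice, chosen by a translation-invariant rule. Let $F$ be the resulting flow on that lattice. It vanishes on bonds that touch a bad cell.

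The position of $a$ in its cell is uniform, so the difference of cell indices has conditional mean $(b-a)/\xi$. By (3.6), the tree mean of $F$ is thus, up to a negligible error, the uniform flow $\bar F$ of strength $P\xi^{d-1}\tilde\beta\asymp\Lambda\epsilon^{1/2}$ in direction 1. On each bond, $F$ is a sum over nearby terminals of terms bounded by $A^C\epsilon^{1/2}$. Corollary 3 gives

$$\mathbb E(F-\bar F)^2=o_*\Lambda^2\epsilon\quad\text{on each bond}.\tag{3.8}$$

### E. The lower bound; shear modulus

We first divert $\bar F$ around the bad cells. In each $(1,2)$-plane of the cell lattice, $\bar F$ is the curl of a linear stream function on the dual lattice. Join dual sites across every bond that touches a bad cell. On each resulting cluster, replace the stream function by its value at one site of the cluster.

The new flow $F^\circ$ is divergence-free, vanishes on bonds touching bad cells, and has the same total flux as $\bar F$. On a given bond, $|F^\circ-\bar F|$ is at most the strength of $\bar F$ times the sum of the diameters of the two adjacent clusters.

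A nontrivial cluster of diameter at least $3Dj$ contains a chain of $j+1$ bad cells that are mutually more than $2D$ apart, with successive ones $O(D)$ apart. To find it, take successive last exits of a path from boxes of radius $2D+2$. By Lemma 4(i), this has probability at most $o_*(CD^2o_*)^j$. Hence (3.8) also holds with $F^\circ$ in place of $\bar F$. A cluster wraps around the sample with probability tending to zero as $L\to\infty$, and in that case we put $F^\circ=0$.

Since $M$ is linear plus periodic, $\sum F^\circ\nabla M=\tilde\beta PL^d$ when no cluster wraps. From the path decomposition of $J$,

$$\sum_eJ\,\nabla u=\sum F^\circ\nabla M+\sum(F-F^\circ)\nabla M-\sum_aq_a\bigl(u(a)-M_{B(a)}\bigr).\tag{3.9}$$

Take means and apply the Schwarz inequality three times.

* By (3.7), the left side is at most $(1+o_*)(\tilde\beta\sigma_L)^{1/2}PL^d$.
* By (3.8) and Lemma 4(iii), the second term on the right is $o_*(\epsilon^3\sigma_L)^{1/2}PL^d$.
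* Terminals are marked independently of everything in Lemma 4. So (3.7) and Lemma 4(iii) bound the last term by $CH\eta^{1/2}(\tilde\beta\sigma_L)^{1/2}PL^d$.

Because $H\eta^{1/2}=\eta^{1/4}$, we obtain

$$\liminf_L\sigma_L\ge\tilde\beta\,(1-C\eta^{1/4}).$$

Together with (3.4) and (3.5), this proves the Theorem. ∎

In particular, when $\epsilon\to0$ and $\Lambda\to\infty$ at any relative rate,

$$\Delta f=\tfrac13k_BT\,P\,\epsilon^3\,{\rm tr}(S^{\sf T}S-I)\,[1+o(1)].$$

This agrees with the coefficient $2/27$ of Ref. [1], where the control parameter is $3\epsilon$ and the free energy is rescaled by $6$.

## IV. Concluding remarks

For the phantom network in two and three dimensions, the mean-field modulus is asymptotically exact throughout the region $\epsilon\gg P^{-2/(6-d)}$. In a three-dimensional melt $P$ grows as the square root of the chain length. The excluded window then shrinks as the inverse cube root of that length, as de Gennes estimated.

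The result has three limitations. First, excluded volume enters the preparation of the network but not its deformation. In Refs. [1,2] it drops out of the mean-field modulus, and we have not proved the corresponding statement. Second, we say nothing about the exponent inside the window. Third, we have not proved a converse for this model. Its lattice analogue does not percolate at small $\Lambda$ [9], so we do not expect that the hypothesis of the Theorem can be weakened.

## Appendix A: Estimates on the tree

(a) We have $\mathbb E\exp(tc^{-j}Z_j)=e^{t_j}$, where $t_0=tc^{-j}$ and $t_{i+1}=c(e^{t_i}-1)\le ct_i(1+t_i)$. Since $\sum_{i<j}c^{i-j}\le1/\epsilon$, induction gives $t_j\le2t$ for $t=\epsilon/4$. Expanding the exponential proves the first bound. The other two follow by Minkowski's inequality and binomial thinning.

(b) Conditioned to be finite, the tree has mean offspring $c(1-\theta)$, and $1-c(1-\theta)\asymp\epsilon$. Its mean size is thus $\lesssim1/\epsilon$. It reaches generation $m$ with probability $\lesssim\epsilon$, by comparison with the critical tree. Each further generation multiplies that probability by at most $c(1-\theta)$. This proves the first and third statements.

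Let $p_j$ be the probability of a mark within $j$ generations. Then $p_{j+1}=1-(1-\lambda)e^{-cp_j}$ and $p_\infty\asymp\epsilon$. Put $y_j=p_j/p_\infty$ and $\mu=\lambda/\epsilon^2$. Uniform concavity of the recursion gives

$$y_{j+1}-y_j\ge C^{-1}\epsilon\,(1-y_j)(y_j+\mu).$$

So $(1-y_j)/(y_j+\mu)$ shrinks by a factor $1+\epsilon/C$ at each step. Hence $p_\infty-p_j\lesssim(\epsilon/\mu)e^{-c_0\epsilon j}$, and the second statement follows.

(c) The immortal subtree is a branching process without deaths, which branches with probability $\asymp\epsilon$ per step. For the flow that splits equally at each vertex, the mean sum of squares decays by a factor $1-\epsilon/C$ per generation. So $\mathbb Er_\infty\lesssim1/\epsilon$.

Let $d_j=\mathbb E(r_\infty-r_j)$. Continuing $h_j$ through the independent subtrees at generation $j$ gives $d_j\le\mathbb Es_j\,\mathbb Er_\infty$. Restricting $h_j$ to $j-1$ generations gives $s_j\le r_j-r_{j-1}$. Thus

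$$d_j\le(C/\epsilon)(d_{j-1}-d_j),\qquad\text{so}\qquad d_j\lesssim\epsilon^{-1}e^{-c_0\epsilon j}.$$

Also $\sum_{j<i\le j+m}\mathbb Es_i\le d_j$. Take $j=\lceil\epsilon^{-1}\log A\rceil$ and let $k$ index the smallest term of this sum.

(d) The first identity is the usual computation of the mean degree of the wired spanning forest [15]. For a link $(v,w)$, let $r_v,r_w$ be the resistances to infinity on its two sides. A unit current from $v$ to infinity sends the fraction $\pi_{vw}=r_v/(1+r_v+r_w)$ through the link. These fractions sum to one at each vertex of an infinite tree, so $c\,\mathbb E\pi_{vw}=\theta$.

A link lies in an infinite tree with probability $2\theta-\theta^2$, and then $\pi_{vw}+\pi_{wv}+(1+r_v+r_w)^{-1}=1$. Therefore

$$\tfrac c2\theta^2\,\mathbb E\kappa_\infty=\tfrac c2(2\theta-\theta^2)-\theta=\beta.$$

The resistance $r_k$ is at least the smaller of $k$ and the time of the first branching, which is geometric with parameter $\asymp\epsilon$. This gives the tail bound, and hence $\mathbb E\kappa_k^{5/3}\lesssim\epsilon^{5/3}$. Finally $\kappa_k-(\kappa_k^{-1}+X)^{-1}\le\kappa_k^{5/4}X^{1/4}$, and Hölder's inequality completes the proof. ∎

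## Appendix B: Local structure of the network

*Proof of Lemma 2.* We bound the probability of each exact configuration from below, and the total probability of activity from above.

Fix possible nontrivial skeletons, with union $\tau$. By the Mecke formula, copies of $\tau$ have the same intensity in the network as in the trees. Given a copy, call a path that leaves $\tau$ and otherwise avoids it *forbidden* in either of two cases: it reaches a mark within a total of $2N$ links from the root, or it has $N$ links and starts within $10n$ links of the root.

Given the other particles and their links, the links from a new vertex are Poisson. So the probability that none of them begins a forbidden path has the form $\mathbb Ee^{-U}\ge e^{-\mathbb EU}$. Induction on the allowed lengths shows that the probability of having no forbidden path is at least its value in the trees. The same induction bounds the probability of any event "a mark within $j$ links, or a path of $l$ links" by its tree value.

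Adding an ear can only create forbidden paths. A union bound over ears, with the Mecke formula, therefore shows that forbidding them too costs at most a factor $1-X(\tau)$, where

$$X(\tau)=\frac1P\sum_{v\ne w\in\tau}\ \sum_{j\le2N}c^jg_j(v-w).\tag{B1}$$

If there is neither a forbidden path nor an ear, the roots are exact with skeletons $\tau$.

In a tree, a forbidden path of the second kind requires a vertex of generation $10n+1$ whose subtree has depth $N/2$ and no mark to that depth. By Lemma 1(b) this has probability $o_*\epsilon$.

A vertex of a tree belongs to the skeleton with probability $\lesssim\epsilon$. Summing over the position of the common ancestor, the mean number of pairs of skeleton vertices $i$ links apart is

$$\lesssim Nc^{4N}(i\epsilon^2+\epsilon)\lesssim c^{4N}(\epsilon N)^2.$$

For such a pair, $\mathbb Eg_j(v-w)\lesssim(i+j)^{-d/2}$. Ears within one skeleton thus contribute $\lesssim c^{6N}(\epsilon N)^2N^{2-d/2}/P$ to the mean of (B1). Ears between two skeletons contribute $\lesssim c^{6N}\epsilon^2N^{3-d/2}/P$. Since $P=\Lambda\epsilon^{d/2-3}$, these are $o_*\epsilon$ and $o_*\epsilon^2$. So the law of exact skeletons dominates a part of the tree law that omits only mass $o_*\epsilon^\nu$.

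Let $p^+$ be the probability that a tree has a nontrivial skeleton or depth at least $N/2$. By Lemma 1(b), it exceeds the probability of a nontrivial skeleton by $o_*\epsilon$. One root is active with probability at most $p^+$.

For two active roots, choose witnessing paths, and cut those that witness length down to $N/2$ links. Disjoint witnesses have probability at most $(p^+)^2$, by BK. Otherwise let $v$ be the first vertex of the second witness that lies on the first. There are disjoint paths from both roots to $v$, and from $v$ to a mark or onward for $N/2$ links. This has probability

$$\lesssim\frac{\epsilon\,c^{4N}}P\sum_{1\le i+j\le4N}(i+j)^{-d/2}=o_*\epsilon^2.$$

The upper and lower bounds on the total mass agree to within $o_*\epsilon^\nu$. This proves both assertions. ∎

*Proof of Corollary 3.* Suppose first that the exceptional particles are only the inexact ones. Compute $\mathbb EY$ and $\mathbb EY^2$ by the Mecke formula and Lemma 2. The diagonal contributes $O(\mathcal N)$. The mark of one root affects the other's skeleton only if they are within $2N$ links, and such pairs contribute $O(c^{2N}\mathcal N)$. Both terms are $o_*\mathcal N^2$, because $\mathcal N\ge\Lambda$.

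In particular, the number of active particles in the sum is concentrated. The exceptional set is contained among them and has mean size $o_*\mathcal N$, so its size has second moment $o_*\mathcal N^2$. The general case follows. ∎

## Appendix C: Proof of the rigidity lemma

### 1. Unit cubes

For a unit cube $z\subset B$, let $V_z$ be its set of anchored particles. Typicality, (2.1) and Corollary 3 give

$$\mathbb E(|V_z|-P\theta)^2=o_*(P\epsilon)^2.$$

Let $R$ be the effective resistance in the network restricted to $W(B)$, and $R^\circ$ the resistance after all its anchors are shorted together. By Foster's theorem, $\sum_e(R_e-R^\circ_e)$ is the number of anchors minus the number of components containing one. This is at most the number of anchors connected to another anchor, whose mean is $\lesssim P(D\xi)^d\delta\epsilon^3$.

A link added between $x$ and $y$ has effective resistance $R/(1+R)$. The Mecke formula therefore gives

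$$\mathbb E\sum_{x,y\in W(B)}\frac{g(x-y)}P\Bigl[\frac1{1+R^\circ(x,y)}-\frac1{1+R(x,y)}\Bigr]\lesssim P(D\xi)^d\delta\epsilon^3.$$

Call $x,y\in V_z$ *close* if $R(x,y)\le6N$. Since $R^\circ(x,y)\le2N$ for them, the bracket is $\gtrsim1/N$ if they are not close. Hence the unit cubes of $B$ contain on average $o_*(P\epsilon)^2\xi^d$ such pairs that are not close.

Call $x\in V_z$ *tied* if $P\theta/2\le|V_z|\le2P\theta$ and $x$ is close to at least two thirds of $V_z$. The mean number of anchored but untied particles in a cell is then $o_*P\epsilon\xi^d$.

Now add a link between connected particles $x,y$ of the whole network. If their resistance is $R_L$, minimizing the energy shows that the new link carries the current $[u(y)-u(x)]/(1+R_L)$. The Mecke formula for $\mathcal E$, with $R_L\le R$, yields

$$\mathbb E\sum_{x,y\ \rm close}[u(x)-u(y)]^2\lesssim PN^2\,\mathbb E\,\mathcal E.$$

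Let $\mu_z$ be a median of $u$ on $V_z$, or the first coordinate of $z$ if $V_z$ is empty. For tied $x$, at least one sixth of $V_z$ is close to $x$ and has its value of $u$ on the far side of $\mu_z$, or equal to it. Thus

$$\mathbb E\sum_{x\ \rm tied}[u(x)-\mu_{z(x)}]^2\lesssim N^2\epsilon^{-1}\,\mathbb E\,\mathcal E.\tag{C1}$$

### 2. Paths between unit cubes

Let $W'(B)$ be the cube concentric with $B$ of side $D\xi/2$. Take unit cubes $z\subset B$ and $z'\subset B'$, where $B'$ equals or adjoins $B$. Let $K(z,z')$ count the pairs of distinct particles in $z\times z'$ that are joined within $W'(B)$ by at most $N$ links.

To bound its mean, sum over paths of $j\in[N/2,N]$ links that stay in $W'(B)$ and have no ear. A pair has at most one such path. Along a Gaussian bridge of $j$ steps, points $i$ steps apart differ by a Gaussian of variance $i(j-i)/j$. So the mean of (B1) is $\lesssim c^{2N}N^{3-d/2}/P=o_*$. The bridge leaves $W'(B)$ with probability $o_*$. Hence

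$$\mathbb EK\ge3K_0,\qquad K_0\asymp Pc^N\epsilon^{-1}N^{-d/2}.$$

For the variance we use a tree-graph bound, as in Ref. [18]. By BK, two pairs with disjoint paths contribute at most $(\mathbb EK)^2$ to $\mathbb EK^2$. If the paths meet, keep the first path, together with the parts of the second before its first and after its last contact with the first. This leaves a tree with five segments.

Put $\mathcal G=\sum_{j=1}^Ng_j$ and $\mathcal G_z=1_z+\mathcal G*1_z$. Young's inequality, with exponents $\frac54,\frac52,\frac54$, bounds the mean number of these trees by

$$CPc^{3N}\bigl(\|\mathcal G_z\|_{5/2}^4\,\|\mathcal G\|_{5/2}+\|\mathcal G_z\|_4^4\bigr)\lesssim Pc^{3N}N^{5-3d/2}.$$

The second term covers a middle segment of length zero. We used $\|g_j\|_p\asymp j^{-d(1-1/p)/2}$ and $d\le3$. It follows that

$${\rm Var}\,K/K_0^2\lesssim c^N(\epsilon N)^{5-d/2}/\Lambda=o_*.$$

Choose a shortest path in $W'(B)$ for each pair counted for $B$, and let $\ell(e)$ be the number of these paths that use $e$. Let $v(x)$ be the number of other particles within $N$ links of $x$ inside $W(B(x))$. Discard a pair if

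1. one of its ends has $v>Hc^N\epsilon^{-2}$; or
2. one of its ends is not tied; or
3. $\sum_e\ell(e)>Hc^N\epsilon^{-5}$ along its path.

We claim that the mean number discarded is $o_*P\xi^dc^N/\epsilon$, which is $o_*\xi^{2d}K_0$.

For rule 1, domination and Lemma 1(a) give $\mathbb Ev^p\lesssim\epsilon(c^N\epsilon^{-2})^p$. The loss per particle is therefore $\lesssim H^{1-p}c^N/\epsilon$.

For rule 2, each anchored untied end that passes rule 1 costs at most $Hc^N\epsilon^{-2}$ pairs, and there are $o_*P\epsilon\xi^d$ such ends. With $\lambda=\delta\epsilon^2$, unanchored ends cost, per particle,

$$\mathbb E[v(1-\lambda)^v]\le\lambda^{-1}\,\mathbb P(\text{anchored})\lesssim1/(\delta\epsilon).$$

This suffices because $c^N\ge\delta^{-2}$.

For rule 3, remove $e$ and search breadth-first from both its ends at once. The two endpoints of a shortest path through $e$ fall in different search trees. So $\ell(e)$ is dominated by $2\sum_{i+j<N}Z_iZ_j'$, with $Z,Z'$ independent, and

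$$\mathbb E\ell(e)^p\lesssim(\epsilon N)^pc^{pN}\epsilon^{2-4p}.$$

By Markov's and Hölder's inequalities, the number discarded is at most $(Hc^N\epsilon^{-5})^{1-p}N^{p-2}\sum_e\ell(e)^p$. Its mean is $\lesssim H^{1-p}(\epsilon N)^{2p}P(D\xi)^dc^N/\epsilon$. Taking $p$ large proves the claim.

Call $(z,z')$ *linked* if at least $K_0$ of its pairs are kept. On average only $o_*\xi^{2d}$ of the pairs $(z,z')$ belonging to $B$ are not linked.

For a kept pair, rule 3 and the Schwarz inequality give

$$[u(x)-u(x')]^2\le Hc^N\epsilon^{-5}\sum_{e\in\rm path}\frac{(\nabla u(e))^2}{\ell(e)} .$$

The sum over the kept pairs of $B$ is thus at most $Hc^N\epsilon^{-5}$ times the energy in $W(B)$.

Write $\mu_z-\mu_{z'}$ as the sum of $\mu_z-u(x)$, $u(x)-u(x')$ and $u(x')-\mu_{z'}$. Average its square over the kept pairs, and use rule 1 and (C1) for the end terms. Summing over all cells,

$$\mathbb E\sum_{\rm linked}(\mu_z-\mu_{z'})^2\lesssim\frac{H^2\xi^d}{P\epsilon^4}\,\mathbb E\,\mathcal E.\tag{C2}$$

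Here one factor $H$ has absorbed the powers of $\log\Lambda$.

### 3. Cells

Let $M_B$ be a median of the $\mu_z$ with $z\subset B$. Call $z\subset B$ *central* if, for each $B'$ equal or adjacent to $B$, it is linked to at least two thirds of the unit cubes of $B'$. Call $B$ good if at least half its unit cubes are central. Call a particle held if it is tied, its unit cube is central, and all cells within $D$ cells of it are good.

Goodness of $B$ is determined inside the cubes $W$ of $B$ and its neighbors. Statements (i) and (ii) follow from the counts in parts 1 and 2 by Markov's inequality, since a unit cube has at most $2P\theta$ tied particles.

For central $z$, the median argument used for (C1) gives

$$(\mu_z-M_{B'})^2\le6\,\xi^{-d}\sum_{z'\subset B'\ \text{linked to }z}(\mu_z-\mu_{z'})^2 .$$

Take $B'=B$, multiply by $2P\theta\epsilon^2$, sum over $z$, and use (C1) and (C2). This bounds the first term of (iii).

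For good $B$, average the inequality

$$(M_B-M_{B'})^2\le2(\mu_z-M_B)^2+2(\mu_z-M_{B'})^2$$

over the central cubes of $B$. By (C2), the mean of the sum over good $B$ and adjacent $B'$ is $\lesssim H^2\,\mathbb E\,\mathcal E/(P\xi^d\epsilon^4)$. Since $P\xi^d\epsilon^3\asymp\Lambda$, this bounds the second term. ∎
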